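\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{An elementary proof of the rigidity of Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{{\mathbb R}}
\newcommand\B{{\mathbb B}}
\newcommand\Sph{{\mathbb S}}
\newcommand\dv{\operatorname{div}}
\newcommand\eps{\epsilon}
\newcommand\sub{\subseteq}
\newcommand\no{\noindent}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Bonk, Kleiner, and Merenkov proved that if a Schottky set in $\Sph^n$,
$n\ge2$, has measure zero, then its only quasisymmetric maps onto Schottky
sets are restrictions of M\"obius transformations. We deduce this theorem
from the equality case of a sharp Poincar\'e inequality, which we obtain by
integration by parts. The proof is the same in all dimensions. It uses no
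extension theorem, no reflection group, and no result on quasiconformal maps.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\no
Remove three or more pairwise disjoint open round balls from the unit sphere
$\Sph^n\sub\R^{n+1}$. What remains, with the Euclidean distance, is called a
\emph{Schottky set}, and the boundaries of the removed balls are its
\emph{peripheral spheres}. These spheres are allowed to touch.

A homeomorphism $f\colon S\to S'$ between subsets of Euclidean spaces is
\emph{quasisymmetric} if there is a homeomorphism
$\eta\colon[0,\infty)\to[0,\infty)$ such that
$$
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\bigg(\frac{|x-y|}{|x-z|}\bigg)
$$
whenever $x,y,z\in S$ are distinct. M\"obius transformations, which may
reverse orientation, provide such maps between Schottky sets. The main
theorem of Bonk, Kleiner, and Merenkov \cite[Thm.~1.1]{BKM} says that sets of
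measure zero admit no others.

\begin{theorem}\label{T:main}
Let $S$ and $S'$ be Schottky sets in $\Sph^n$, $n\ge2$, and suppose that $S$
has spherical measure zero. Then every quasisymmetric homeomorphism
$f\colon S\to S'$ is the restriction of a M\"obius transformation.
\end{theorem}

We give a new proof, which ends in Section~\ref{s:zero}. Its idea is as
follows. After a normalization, $S$ and $S'$ arise from the closed unit ball
$\bar\B\sub\R^n$ by removing balls $B_i$ and $B_i'$ of radii $r_i$ and $r_i'$,
and $f$ has mean zero on $\partial\B$. Let $c_i'$ be the center of $B_i'$. We
show that
\begin{equation}\label{idea}
\int_{\partial\B}|f|^2\,d\sigma\le
\sum_i\frac1{r_i}\int_{\partial B_i}|f-c_i'|^2\,d\sigma,
\end{equation}
with equality only if $f$ is linear. Here $\sigma$ is surface measure. Since
$f$ maps spheres to spheres, both integrands are constant, and \eqref{idea}
reads $1\le\sum_i r_i^{n-2}(r_i')^2$. The opposite inequality holds because
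each of the two families of balls has total volume at most that of $\B$.
So $f$ is linear.

The proof in \cite{BKM} first extends $f$ to a quasiconformal map of
$\Sph^n$. For $n\ge3$ this rests on the deep theorem of Tukia and
V\"ais\"al\"a \cite{TV}. An infinite sequence of doublings then makes the
extension equivariant under the groups generated by the reflections in the
peripheral spheres. One concludes with the almost everywhere
differentiability of quasiconformal maps and Liouville's theorem for
$1$-quasiconformal maps. Reflections and quasiconformal regularity also
underlie the rigidity theorems for circle domains surveyed in \cite{NY}. In
some of those, quasiconformality of the reflected map is obtained from a
metric criterion of Ntalampekos \cite{N2}. None of these tools is needed
here. Besides calculus and Lebesgue integration, we use the Jordan--Brouwer
separation theorem, Brouwer's fixed point theorem, Poisson's formula, and the
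expansion in spherical harmonics.

Several of our ingredients have earlier sources. Lemma~\ref{L:peri} is
\cite[Cor.~2.4]{BKM}; we include a proof, whose second half follows that
paper. The normalization in Lemma~\ref{L:center} goes back to Hersch
\cite{He} (see also \cite{DE}). Luckhaus and Zemas \cite[App.~A]{LZ} combined
it with the equality case of the Poincar\'e inequality on the sphere to prove
Liouville's theorem, and our last step has the same plan.
Lemma~\ref{L:lines} adapts the classical proof that quasiconformal maps are
absolutely continuous on lines (see \cite[Sect.~31]{Va}). Summing over the
complementary components met by a line is familiar from Schramm's
transboundary extremal length \cite{Sc} and from Ntalampekos's potential
theory on carpets \cite{N1}. Formula \eqref{reilly} is the case of a ball in
an identity that Xia and Xiong \cite[Sect.~4]{XX} used to estimate Steklov
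eigenvalues. Finally, the form of \eqref{idea} was suggested by the spectral
properties of mixed volumes in \cite{Iz}, although no convex geometry remains
in the proof. What appears to be new is the summation of \eqref{reilly} over
a packing, the resulting Poincar\'e inequality
(Proposition~\ref{P:poincare}), and its application to rigidity.

The paper is organized as follows. Section~\ref{s:sets} puts $f$ in normal
form. Section~\ref{s:div} contains a divergence formula on $S$; this is the
only place where quasisymmetry is used. The Poincar\'e inequality is derived
in Section~\ref{s:poincare} and applied in Section~\ref{s:zero}.

\section{Normalization of Schottky sets}\label{s:sets}

\no
Throughout, $n\ge2$. We identify $\Sph^n$ with $\R^n\cup\{\infty\}$ by
stereographic projection, and write $\B$ for the open unit ball in $\R^n$.

\begin{lemma}\label{L:peri}
A homeomorphism $f\colon S\to S'$ between Schottky sets in $\Sph^n$ induces a
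bijection between their peripheral spheres.
\end{lemma}

\no{\em Proof.} Let $B$ be a complementary ball of $S$, and
$\Omega=\Sph^n\setminus\bar B$. We claim that
$S\setminus\partial B=S\cap\Omega$ is connected. Let $\varphi$ be a locally
constant function on this set. If $D\ne B$ is another complementary ball,
then $\partial D\cap\Omega$ is an $(n-1)$-sphere with at most one point
removed. So $\varphi$ is constant there, and we extend $\varphi$ to $D$ by
this constant. The resulting function on $\Omega$ is still locally constant,
because a small ball about a point of $S\cap\Omega$ that meets $D$ also meets
$\partial D$. As $\Omega$ is connected, $\varphi$ is constant, and the claim
follows.

Thus $\Sigma=f(\partial B)$ is a topological $(n-1)$-sphere for which
$S'\setminus\Sigma$ is connected. By the Jordan--Brouwer theorem,
$\Sph^n\setminus\Sigma$ has exactly two components, each with boundary
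$\Sigma$. One of them, say $U$, misses $S'$ and therefore lies in a
complementary ball $B'$ of $S'$. Since $B'$ is connected and misses $\Sigma$,
we have $U=B'$, and so $\Sigma=\partial B'$. The same reasoning applies to
$f^{-1}$.
\hfill$\Box$\medskip

\begin{lemma}\label{L:center}
For every homeomorphism $f\colon\partial\B\to\partial\B$ there is a M\"obius
transformation $T$ with $T(\B)=\B$ and
$\int_{\partial\B}T\circ f\,d\sigma=0$.
\end{lemma}

\no{\em Proof.} For $a\in\B$ consider the M\"obius transformation
$$
T_a(y)=a+(1-|a|^2)\frac{y^*+a}{|y^*+a|^2},\qquad y^*=\frac y{|y|^2}.
$$
We have $|T_a(y)|=1$ for $|y|=1$, and $T_a(0)=a$. Hence $T_a(\B)=\B$. Let
$m(a)$ be the mean of $T_a\circ f$ over $\partial\B$. If
$a\to b\in\partial\B$, then $T_a(y)\to b$ for each
$y\in\partial\B\setminus\{-b\}$, and so $m(a)\to b$ by dominated convergence.
Therefore $m$ extends to a continuous map $\bar\B\to\bar\B$ that fixes
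$\partial\B$ pointwise. By Brouwer's theorem such a map vanishes at some
$a\in\B$.
\hfill$\Box$\medskip

Now let $f\colon S\to S'$ be as in Theorem~\ref{T:main}. M\"obius
transformations are bi-Lipschitz on $\Sph^n$, and the chordal and Euclidean
metrics are bi-Lipschitz equivalent on $\bar\B$. So we may compose $f$ on both
sides with M\"obius transformations, and use the Euclidean metric on
$\bar\B$, without affecting the hypotheses or the conclusion. Choose two
complementary balls whose boundaries correspond under $f$, and send each of
them to the exterior of $\bar\B$. By the two lemmas we may then assume that
$$
S=\bar\B\setminus\bigcup_{i\in I}B_i,\qquad
S'=\bar\B\setminus\bigcup_{i\in I}B_i',
$$
where $B_i=B(c_i,r_i)$ and $B_i'=B(c_i',r_i')$, $i\in I$, are two countable
families of pairwise disjoint open balls properly contained in $\B$, and that
\begin{equation}\label{normal}
f(\partial\B)=\partial\B,\qquad f(\partial B_i)=\partial B_i',\qquad
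\int_{\partial\B}f\,d\sigma=0.
\end{equation}
This setting is kept for the rest of the paper. Comparison of volumes gives
$\sum_ir_i^n\le1$ and $\sum_i(r_i')^n\le1$. So by the weighted
arithmetic-geometric mean inequality,
\begin{equation}\label{volume}
\sum_{i\in I}r_i^{n-p}(r_i')^p\le1\quad\text{for}\quad 0\le p\le n.
\end{equation}

\section{A divergence formula}\label{s:div}

\no
We call a function $g\colon S\to\R$ \emph{controlled} if there is $L\ge0$
such that
$$
|g(x)-g(y)|\le L\big(|x-y|+|f(x)-f(y)|\big)\quad\text{for all }x,y\in S.
$$
Such functions are continuous and bounded. They form an algebra that contains
the polynomials and the components of $f$.

The lines $\ell$ parallel to a unit vector $e$ are parametrized by $e^\perp$,
and $d\ell$ refers to Lebesgue measure on this hyperplane. We write $|E|$ for
the Lebesgue measure of a set $E$ in $\R$ or $\R^n$, and $C$ for constants
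depending only on $n$, $\eta$, and $L$.

\begin{lemma}\label{L:lines}
If $g$ is controlled and $e$ is a unit vector, then $|g(S\cap\ell)|=0$ for
almost every line $\ell$ parallel to $e$.
\end{lemma}

\no{\em Proof.} For $0<\eps<1$ choose a maximal set of points
$x_1,\dots,x_N\in S$ with mutual distances at least $\eps$. The balls
$B(x_j,\eps)$ cover $S$, so $N\ge2$. The balls $B(x_j,\eps/2)$ are disjoint
and lie in the $\eps$-neighborhood of the compact null set $S$. Hence
$N\eps^n\to0$ as $\eps\to0$.

Put $d_j=\min_{k\ne j}|f(x_k)-f(x_j)|$. The balls $B(f(x_j),d_j/2)$ are
disjoint and lie in $B(0,2)$, so $\sum_jd_j^n\le4^n$. By quasisymmetry,
$|f(y)-f(x_j)|\le\eta(1)d_j$ for $y\in S\cap B(x_j,\eps)$. Thus $g$ maps
$S\cap B(x_j,\eps)$ into an interval of length $C(\eps+d_j)$, and
$$
|g(S\cap\ell)|\le\phi_\eps(\ell):=
C\sum_{j:\ \ell\cap B(x_j,\eps)\ne\emptyset}(\eps+d_j).
$$
H\"older's inequality gives
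$$
\int\phi_\eps\,d\ell\le C\eps^{n-1}\sum_{j=1}^N(\eps+d_j)
\le C\big(N\eps^n+(N\eps^n)^{(n-1)/n}\big)\to0.
$$
By Fatou's lemma, $\liminf_{m\to\infty}\phi_{1/m}(\ell)=0$ for almost every
$\ell$.
\hfill$\Box$\medskip

\begin{lemma}\label{L:gaps}
Let $E\sub\R$ be compact, $a=\min E$, and $b=\max E$. Let $(a_j,b_j)$,
$j=1,2,\dots$, be the components of $[a,b]\setminus E$. Suppose that
$g\colon E\to\R$ is continuous, that $|g(E)|=0$, and that the increments
$\delta_j=g(b_j)-g(a_j)$ are absolutely summable. Then
$g(b)-g(a)=\sum_j\delta_j$.
\end{lemma}

\no{\em Proof.} Extend $g$ continuously to $[a,b]$ by making it affine on each
gap $(a_j,b_j)$. If $s\le t$ are points in $E$, then the intermediate value
theorem and $|g(E)|=0$ give
$$
|g(t)-g(s)|\le|g([s,t])|\le\sum_{j:\ (a_j,b_j)\sub[s,t]}|\delta_j|.
$$
Delete the first $m$ gaps from $[a,b]$, and apply this estimate to the $m+1$
closed, possibly degenerate, intervals that remain. We get
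$$
\Big|g(b)-g(a)-\sum_{j\le m}\delta_j\Big|\le\sum_{j>m}|\delta_j|,
$$
and the lemma follows as the gaps are exhausted.
\hfill$\Box$\medskip

On the boundary of a ball, $\nu$ will always be the unit normal that points
out of this ball.

\begin{proposition}\label{P:div}
If $W\colon S\to\R^n$ has controlled components, then
$$
\int_{\partial\B}W\cdot\nu\,d\sigma=
\sum_{i\in I}\int_{\partial B_i}W\cdot\nu\,d\sigma,
$$
and the series converges absolutely.
\end{proposition}

\no{\em Proof.} It suffices to treat $W=ge$, where $g$ is controlled and $e$ is
a unit vector. Let $D$ be $\B$ or one of the balls $B_i$. If a line $\ell$ with
direction $e$ enters $D$ at $a$ and leaves it at $b$, put
$\delta_D(\ell)=g(b)-g(a)$. If $\ell$ misses $D$, put $\delta_D(\ell)=0$.
Projecting the two hemispheres of $\partial D$ to $e^\perp$, we see that
$$
\int\delta_D\,d\ell=\int_{\partial D}g\,e\cdot\nu\,d\sigma.
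$$
Since $f(\partial B_i)=\partial B_i'$, we have
$|\delta_{B_i}|\le2L(r_i+r_i')$. So by \eqref{volume},
\begin{equation}\label{summable}
\sum_{i\in I}\int|\delta_{B_i}|\,d\ell\le
C\sum_{i\in I}r_i^{n-1}(r_i+r_i')<\infty.
\end{equation}
This and Lemma~\ref{L:lines} show that Lemma~\ref{L:gaps} applies to
$E=S\cap\ell$ for almost every $\ell$ that meets $\B$. The gaps of this set
are the non-empty chords $B_i\cap\ell$. Therefore
$\delta_\B=\sum_i\delta_{B_i}$ almost everywhere, and by \eqref{summable} we
may integrate term by term.
\hfill$\Box$\medskip

\section{A sharp Poincar\'e inequality}\label{s:poincare}

\no
We denote the Hessian of a function $h$ by $D^2h$, and the sum of the squares
of its entries by $|D^2h|^2$.

\begin{lemma}\label{L:energy}
There is a measurable function $\rho$ on $\B$, positive almost everywhere,
such that every harmonic polynomial $h$ satisfies
$$
\int_{\partial\B}(\partial_\nu h)^2\,d\sigma=
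\sum_{i\in I}r_i\int_{\partial B_i}(\partial_\nu h)^2\,d\sigma
+\int_\B\rho\,|D^2h|^2\,dx.
$$
\end{lemma}

\no{\em Proof.} For a ball $D=B(c,r)$ let $w_D(x)=\frac12(r^2-|x-c|^2)$. Since
$\Delta h=0$ and $\nabla w_D=-(x-c)$, we have
\begin{align*}
\dv\big[((x-c)\cdot\nabla h)\nabla h\big]
&=|\nabla h|^2+(x-c)\cdot(D^2h)\nabla h,\\
\dv\big[w_D\,(D^2h)\nabla h\big]
&=w_D|D^2h|^2-(x-c)\cdot(D^2h)\nabla h.
\end{align*}
We add these equations and integrate over $D$. On $\partial D$ we have $w_D=0$
and $x-c=r\nu$, so
\begin{equation}\label{reilly}
r\int_{\partial D}(\partial_\nu h)^2\,d\sigma=
\int_D\big(|\nabla h|^2+w_D|D^2h|^2\big)\,dx.
\end{equation}
Now subtract the identities \eqref{reilly} for all the balls $B_i$ from the one
for $\B$. These balls fill $\B$ up to a null set, so we obtain the asserted
formula with $\rho=w_\B-w_{B_i}$ on $B_i$. The function $w_\B-w_{B_i}$ is
affine, non-negative on $\partial B_i$, and not identically zero. Hence it is
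positive on $B_i$.
\hfill$\Box$\medskip

\begin{proposition}\label{P:poincare}
Let $u$ be a controlled function with $\int_{\partial\B}u\,d\sigma=0$, and let
$t_i\in\R$ for $i\in I$. Then
\begin{equation}\label{poincare}
\int_{\partial\B}u^2\,d\sigma\le
\sum_{i\in I}\frac1{r_i}\int_{\partial B_i}(u-t_i)^2\,d\sigma.
\end{equation}
If equality holds, then there is $a\in\R^n$ with $u(x)=a\cdot x$ for all
$x\in S$.
\end{proposition}

\no{\em Proof.} We may assume that the right side of \eqref{poincare} is
finite. Let $\kappa$ be the right side minus the left side. If $h$ is a
harmonic polynomial, then $\int_{\partial B_i}\partial_\nu h\,d\sigma=0$. So
Proposition~\ref{P:div} for $W=u\nabla h$ gives
$$
\int_{\partial\B}u\,\partial_\nu h\,d\sigma=
\sum_{i\in I}\int_{\partial B_i}(u-t_i)\,\partial_\nu h\,d\sigma.
$$
Using this and Lemma~\ref{L:energy}, and expanding the squares, we find that
\begin{multline}\label{key}
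\int_\B\rho\,|D^2h|^2\,dx+\sum_{i\in I}r_i\int_{\partial B_i}
\Big(\partial_\nu h-\frac{u-t_i}{r_i}\Big)^2d\sigma\\
=\kappa+\int_{\partial\B}(\partial_\nu h-u)^2\,d\sigma.
\end{multline}

Every function in $L^2(\partial\B)$ is the sum of an orthogonal series
$\sum_{k\ge0}p_k$, where $p_k$ is a homogeneous harmonic polynomial of degree
$k$ \cite[Ch.~5]{ABR}. For $u|\partial\B$ we have $p_0=0$. Put
$h_N=\sum_{k=1}^Np_k/k$. Then on $\partial\B$,
$$
\partial_\nu h_N=\sum_{k=1}^Np_k\to u\quad\text{in }L^2(\partial\B).
$$
The left side of \eqref{key} is non-negative. Taking $h=h_N$ and letting
$N\to\infty$, we conclude that $\kappa\ge0$. This is \eqref{poincare}.

Suppose now that $\kappa=0$. Then \eqref{key} shows that
$\int_\B\rho\,|D^2h_N|^2\,dx\to0$. The sequence $(h_N)$ converges in
$L^2(\partial\B)$. So by Poisson's formula it converges locally uniformly in
$\B$, with all derivatives, to a smooth function $H$. Since $\rho>0$ almost
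everywhere, Fatou's lemma gives $D^2H=0$. The derivatives of order $k$ of $H$
at $0$ are those of $p_k/k$, and so $p_k=0$ for $k\ge2$. Thus on $\partial\B$
we have $u(x)=p_1(x)=a\cdot x$ for some $a\in\R^n$.

For $h(x)=a\cdot x$ the right side of \eqref{key} now vanishes. Hence
$u-t_i=r_i\,a\cdot\nu=a\cdot(x-c_i)$ on $\partial B_i$. So the controlled
function $v(x)=u(x)-a\cdot x$ vanishes on $\partial\B$ and equals a constant
$\lambda_i$ on each $\partial B_i$. Proposition~\ref{P:div} for
$W(x)=v(x)^2x$ gives
$$
0=\sum_{i\in I}\lambda_i^2\int_{\partial B_i}x\cdot\nu\,d\sigma
=n\sum_{i\in I}\lambda_i^2\,|B_i|,
$$
and all $\lambda_i$ are zero. Since $S$ has empty interior, the spheres
$\partial B_i$ have dense union in $S$. By continuity, $v=0$ on $S$.
\hfill$\Box$\medskip

\section{Rigidity of sets of measure zero}\label{s:zero}

\no{\em Proof of Theorem~\ref{T:main}.} Normalize $f$ as in \eqref{normal}.
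For $k=1,\dots,n$ apply Proposition~\ref{P:poincare} to the $k$th component of
$f$, with $t_i$ the $k$th coordinate of $c_i'$, and add the $n$ inequalities.
We have $|f|=1$ on $\partial\B$ and $|f-c_i'|=r_i'$ on $\partial B_i$. Together
with \eqref{volume} for $p=2$, this gives
\begin{align*}
\sigma(\partial\B)=\int_{\partial\B}|f|^2\,d\sigma
&\le\sum_{i\in I}\frac1{r_i}\int_{\partial B_i}|f-c_i'|^2\,d\sigma\\
&=\sigma(\partial\B)\sum_{i\in I}r_i^{n-2}(r_i')^2\le\sigma(\partial\B).
\end{align*}
So each of the $n$ inequalities is an equality, and there is a matrix $A$ with
$f(x)=Ax$ for all $x\in S$. As $f(\partial\B)=\partial\B$, this matrix is
orthogonal. Thus the normalized map, and with it the original one, is the
restriction of a M\"obius transformation.
\hfill$\Box$

\end{document}
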